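\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Li}{Li}

\begin{document}

\title{Existence of shearless barriers in the conservative Ikeda map for arbitrary nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shearless barriers of the conservative Ikeda map, with detuning $\theta$ and nonlinearity $\phi$, have so far been located numerically and by a formal first-order expansion in $\phi$, which predicts them for $\cos\theta>0$. We prove that they exist for every $\phi\neq0$. For $\phi>0$, a shearless invariant curve is present for most $\theta$ in an interval $-\kappa/(1+\phi)<\theta<0$, with $\kappa$ independent of $\phi$. It encloses the strongly nonlinear region, and its distance $D$ from the origin obeys $4|\theta|D^3=1+\phi D$ to leading order. For weak nonlinearity we derive the rotation number profile in closed form and turn the criterion $\cos\theta>0$ into a theorem. We also show that this criterion is not uniform in $\theta$: shearless curves occur for arbitrarily small $\phi$ in an explicit wedge at $\theta=\pi$.
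\end{abstract}

\maketitle

\section{Introduction}

The Ikeda map follows the field in a nonlinear ring cavity from one round trip to the next \cite{Ikeda1979,Ikeda1980,Hammel1985}. Most work on it concerns attractors. When losses are removed the map preserves area \cite{Kuznetsov2008}, and the relevant question becomes which invariant curves confine the chaotic motion.

Among such curves, those at an extremum of the rotation number are called shearless. Simulations find them unusually resistant to perturbations \cite{delCastillo1996}, but the classical twist theorem does not cover them. Delshams and de la Llave \cite{Delshams2000} proved that, near an integrable nontwist map, a shearless curve of given Diophantine frequency persists along an arc in a two-parameter family. Gonz\'alez-Enr\'iquez, Haro and de la Llave \cite{GHL2014} gave a general theory based on counterterms. Shearless curves also arise near tripling and saddle-center bifurcations \cite{Dullin2000,Dullin2005}, and the meandering curves that accompany them are studied in Refs.~\cite{Simo1998,Kaloshin2026}. To apply these results to a given map, one must first find a nearby integrable model with a nonmonotonic profile, or an accurate approximate curve.

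For the conservative Ikeda map, the closest work is that of Baroni, Egydio de Carvalho, Szezech and Caldas \cite{Baroni2025}. They observed that the integrable limit is a rigid rotation. From a formal first-order average they concluded that, for $\phi\ll1$, the profile is nonmonotonic when $\cos\theta>0$. At larger $\phi$ they followed shearless curves numerically. We know of no proof that the map has a shearless invariant curve at any parameter value, and of no analytical prediction beyond first order.

Here we prove three results. The first makes the criterion of Ref.~\cite{Baroni2025} rigorous and gives the radius and frequency of the curve. The second, which is the main one, removes the assumption that $\phi$ is small: every $\phi\ne0$ admits a set of detunings of positive measure with a shearless barrier, described by asymptotic formulas that are uniform in $\phi$. The third gives two further families, one with $\cos\theta$ close to $-1$ and one reaching $|\theta|\phi=1/4$ as $\phi\to\infty$. The tools, a KAM iteration with a counterterm \cite{Moser1967,Llave2005,GHL2014} and interpolation of a map by a flow \cite{Neishtadt1984,Benettin1994}, are known. What is new is the identification of the integrable models and the estimates that connect them to the map.

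Section II sets up the model and a persistence criterion. Sections III, IV and V contain the three results, and Section VI concludes. Two longer proofs are placed in the appendices.

\section{The model}

We study the area-preserving map
\begin{equation}\label{eq:map}
F(z)=1+z\exp\left[i\left(\theta-\frac{\phi}{1+|z|^2}\right)\right].
\end{equation}
Complex conjugation sends $(\theta,\phi)$ to $(-\theta,-\phi)$, so we take $\phi>0$. Rotation is measured by an angle, equal to $2\pi$ times the rotation number. Brackets $\av{\cdot}$ denote the mean over an angle variable, and $C$ denotes positive constants.

\subsection{The integrable limit}

For $\phi=0$ and $\theta\notin2\pi\mathbb Z$, the map is the rotation by $\theta$ about
\begin{equation}
c=\frac1{1-e^{i\theta}},\qquad \rho:=|c|^2=\frac1{2-2\cos\theta}.
\end{equation}
Write $z=c-(c/|c|)\,re^{i\psi}$ and $I=r^2/2$. Let $\Phi_H^t$ be the flow of $\dot\psi=\partial_IH$, $\dot I=-\partial_\psi H$, that is, of $\dot z=2i\,\partial H/\partial\bar z$. Then, exactly,
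\begin{gather}
F=\Phi^1_{\theta I}\circ\Phi^1_{-\phi L/2},\label{eq:split}\\
L=\log(1+|z|^2)=\log\big(1+\rho+r^2-2\sqrt\rho\,r\cos\psi\big).\nonumber
\end{gather}

We will replace products of flows by a single flow, as in Refs.~\cite{Neishtadt1984,Benettin1994}. Let $H_1,\dots,H_k$ be holomorphic and bounded on a complex domain. On a domain smaller by a fixed margin, and for every $n$,
\begin{equation}\label{eq:BCH}
\begin{gathered}
\Phi^h_{H_1}\circ\dots\circ\Phi^h_{H_k}=\Phi^h_{H}+O(h^{n+2}),\\
H=H_1+\dots+H_k+\sum_{j=1}^nh^jZ_j .
\end{gathered}
\end{equation}
Here $Z_j$ is a universal combination of expressions containing $j$ Poisson brackets of $H_1,\dots,H_k$. Indeed, both sides are bounded and holomorphic for $h$ in a fixed disk, and their Taylor series agree through order $n+1$ by the Baker--Campbell--Hausdorff formula. The constants depend only on $n$, $k$, the bounds and the margin.

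\subsection{Shearless curves}

Let $K(x)$, $x\in\mathbb R/2\pi\mathbb Z$, be an analytic embedded curve with $F(K(x))=K(x+\alpha)$, where $\alpha/2\pi$ is Diophantine. Choose an analytic field $N$ along it with $\det(K',N)=1$. Area preservation gives
\begin{equation}
DF\,N(x)=N(x+\alpha)+T(x)K'(x+\alpha).
\end{equation}
The mean $\av T$ does not depend on $N$. It is the first Birkhoff coefficient of the curve, that is, the derivative of the rotation angle with respect to the action.

We call the curve \emph{shearless} if $\av T=0$. Equivalently, $N$ can be chosen with $T\equiv0$. Equivalently again, the derivatives $DF^n$ are uniformly bounded on the curve. We call it \emph{nondegenerate} if, in suitable coordinates near it,
\begin{equation}\label{eq:nondeg}
F(x,j)=(x+\alpha+\tau j^2,\ j)+O(j^3),\qquad\tau\ne0,
\end{equation}
so that the profile has a quadratic extremum. Like any invariant Jordan curve, it is a complete barrier to transport.

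\subsection{A persistence criterion}

Let $0<s\le1/2$ and $Q=[J_-,J_+]\times[\mu_-,\mu_+]$. Let $Q_s$ be the set of complex points within $s$ of $Q$ in each coordinate. Consider a real-analytic family
\begin{equation}\label{eq:family}
M_\mu(x,J)=\big(x+\omega(J,\mu)+u,\ J+v\big),
\end{equation}
holomorphic for $|\Im x|<s$ and $(J,\mu)\in Q_s$. The functions $u,v$ are $2\pi$-periodic in $x$, and we arrange $\av u=0$ by including the mean in $\omega$. We assume that $M_\mu$ preserves area and $\oint J\,dx$. This holds in all our applications, because $F$ preserves the area enclosed by a closed curve. Put
\begin{equation}
\mathcal D_s=\{\alpha\in\mathbb R:\ |e^{ik\alpha}-1|\ge s^2/k^2\ \text{ for all }k\ge1\}.
\end{equation}

\begin{proposition}\label{prop}
There are absolute constants $a\ge2$ and $C$ with the following property. Suppose that
\begin{itemize}
\item[(i)] $|\omega|\le10$ and $|u|,|v|\le\eta\le s^{2a}$ on the complex domain;
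\item[(ii)] $|\partial_\mu\omega|\ge s$ on $Q$;
\item[(iii)] for each $\mu$, $\max_J\omega$ exceeds both $\omega(J_\pm,\mu)$ by more than $2s^{-a}\eta^2$.
\end{itemize}
Then there is a continuous function $\alpha(\mu)$, within $s^{-a}\eta^2$ of $\max_J\omega$, such that $M_\mu$ has a shearless curve with rotation angle $\alpha(\mu)$ whenever $\alpha(\mu)\in\mathcal D_s$. The other values of $\mu$ have measure at most $Cs$.

The curve lies within $s^{-a}\eta$ of a circle $J=J_*$ on which $|\partial_J\omega|\le2s^{-a-1}\eta^2$. It is nondegenerate if $|\partial_J^2\omega|>8s^{-a-2}\eta^2$ there. The same statements hold for minima.
\end{proposition}

This is a quantitative variant of the counterterm method of Ref.~\cite{GHL2014}. Our domains and frequencies shrink with the parameters, so we need all losses to be powers of $s$. Appendix~\ref{ap:kam} gives a proof.

\section{Weak nonlinearity}

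\subsection{The rotation number profile}

Replace $r\ge0$ by the increasing variable $q\ge1$ defined by
\begin{equation}\label{eq:q}
r^2=q-\frac\rho q+\rho-1,\qquad \Lambda:=\frac{1-1/q}{1+q/\rho}<1 .
\end{equation}
One checks that $(q+\rho)(1+\Lambda)=1+\rho+r^2$ and $(q+\rho)^2\Lambda=\rho r^2$. Hence $1+|z|^2=(q+\rho)|1-\sqrt\Lambda\,e^{i\psi}|^2$, and
\begin{equation}\label{eq:Fourier}
L=\log(q+\rho)-2\sum_{k\ge1}\frac{\Lambda^{k/2}}k\cos k\psi .
\end{equation}
By Eq.~(\ref{eq:split}), the mean angular advance is $\theta-\phi\Omega+O(\phi^2)$, where
\begin{equation}\label{eq:Omega}
\Omega=\frac{d\av L}{d(r^2)}=\frac{q^2}{(q^2+\rho)(q+\rho)} .
\end{equation}
This differs from the closed form printed in Ref.~\cite{Baroni2025}. As a check, Eq.~(\ref{eq:Omega}) gives $\Omega\sim r^{-2}$ at infinity, as Eq.~(\ref{eq:map}) requires. Differentiation yields
\begin{equation}\label{eq:cubic}
\frac{d\log\Omega}{dq}=-\frac{q^3-\rho q-2\rho^2}{q(q^2+\rho)(q+\rho)} .
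\end{equation}
By Descartes' rule the cubic has exactly one positive root $q_*$, and this root is simple. At $q=1$ the cubic equals $(1-2\rho)(1+\rho)$. Thus $q_*>1$ exactly when $\rho>1/2$, that is, when $\cos\theta>0$. This is the threshold of Ref.~\cite{Baroni2025}.

For $\cos\theta>0$, the only critical point of $\Omega$ is a nondegenerate maximum $\Omega_*(\theta)$, at the radius $r_*(\theta)$ obtained by putting $q=q_*$ in Eq.~(\ref{eq:q}). For $\cos\theta<0$ we have $\partial_I\Omega<0$ everywhere.

\subsection{Existence and absence of the barrier}

\begin{theorem}\label{thm:weak}
(a) Let $\Theta$ be a closed interval in $(0,\pi/2)$ or $(3\pi/2,2\pi)$. For small $\phi$ and all $\theta\in\Theta$ outside a set of measure $O(\phi^{1/(3a)})$, the map has a nondegenerate shearless curve. As $\phi\to0$ it approaches the circle $|z-c|=r_*(\theta)$, and
\[
\alpha=\theta-\phi\,\Omega_*(\theta)+o(\phi).
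\]
Each $\alpha$ in the interior of $\Theta$ with $\alpha/2\pi$ a quadratic irrational is attained, at some $\theta$, for every sufficiently small $\phi$.

(b) Let $\cos\theta_0<0$, with $\theta_0/2\pi$ irrational, and let $0<r_1<r_2$. For $(\theta,\phi)$ close to $(\theta_0,0)$, no shearless curve winds around $c$ within the annulus $r_1\le|z-c|\le r_2$.
\end{theorem}

\begin{proof}
(a) Take $(x,J,\mu)=(\psi,I,\theta)$ and an interval of $I$ whose interior contains $r_*(\theta)^2/2$ for all $\theta\in\Theta$. On a fixed complex neighborhood, $F$ has the form (\ref{eq:family}) with $\omega=\theta-\phi\Omega+O(\phi^2)$ and $\eta=O(\phi)$. Choose $s=\phi^{1/(3a)}$. Conditions (i) and (ii) hold for small $\phi$. The depth of the minimum of $\omega$ and its second derivative are of order $\phi$, whereas $s^{-a-2}\eta^2=O(\phi^{4/3})$. Proposition~\ref{prop} therefore applies and gives a nondegenerate curve with the stated limit. Finally, $\alpha(\theta)=\theta+O(\phi)$ is continuous, and a fixed angle of quadratic irrational type lies in $\mathcal D_s$ once $s$ is small. The last claim follows from the intermediate value theorem.

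(b) Let $G=-L/2$. Since $\theta_0/2\pi$ is irrational, there is a trigonometric polynomial $\chi(\psi,I)$ such that $\chi(\psi+\theta_0,I)-\chi(\psi,I)$ is the sum of the Fourier modes $0<|k|\le n$ of $G$ at $\theta=\theta_0$. Conjugating $F$ by $\Phi^\phi_\chi$ replaces $G$, to first order in $\phi$, by $G+\chi-\chi(\psi+\theta,I)$. For large $n$ and $\theta$ near $\theta_0$, this is as close to $\av G$ in $C^2$ as we wish. Since $\partial_I^2\av G=-\partial_I\Omega>0$, the conjugated map $(\psi,I)\mapsto(\psi',I')$ has $\partial\psi'/\partial I>0$ on a neighborhood of the annulus, for small $\phi$.

Suppose a shearless curve winds around the annulus. Let $\beta(x)$ be the polar angle of the vector $\partial_I$ at $K(x)$, written in the invariant frame $(K',N)$. By the theorem of turning tangents, $K'$ and $\partial_I$ both turn once along the curve, so $\beta$ is periodic. Then $\beta(x+\alpha)-\beta(x)$ has mean zero and vanishes somewhere. At that point the derivative of the map sends $\partial_I$ to a multiple of $\partial_I$. This means $\partial\psi'/\partial I=0$, a contradiction.
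\end{proof}

Part (a) covers, for small $\phi$, the three golden-mean frequencies followed numerically in Ref.~\cite{Baroni2025}.

\section{Arbitrary nonlinearity}

\subsection{Position and frequency of the barrier}

We now drop the assumption that $\phi$ is small and take $\theta=-\varepsilon$ with $\varepsilon>0$ small. Let $D=D(\varepsilon)$ be the unique positive root of
\begin{equation}\label{eq:D}
4\varepsilon D^3=1+\phi D,
\end{equation}
and put $\sigma=\varepsilon D$ and $\delta=\sigma^{1/2}\log^2\sigma$. Since $4\sigma^3=\varepsilon^2+\varepsilon\phi\sigma$, both $\sigma$ and $\delta$ tend to zero with $\varepsilon(1+\phi)$.

\begin{theorem}\label{thm:main}
For every integer $m\ge1$ there is $\kappa_m>0$ with the following property. Let $\phi>0$ be arbitrary and $0<\varepsilon_1<\kappa_m/(1+\phi)$. For all $\theta=-\varepsilon\in(-\varepsilon_1,0)$ outside a set of measure at most $\varepsilon_1^m$, the map has a nondegenerate shearless curve surrounding $c$. On this curve
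\begin{equation}\label{eq:position}
|z-c|=|c|+D\,[1+O(\delta)],
\end{equation}
and its rotation angle is
\begin{equation}\label{eq:frequency}
\alpha=\theta-\phi\theta^2\left[1-\frac1{4D^2}-2\varepsilon D-\frac\phi{2D}+O(\sigma\delta)\right].
\end{equation}
The implied constants depend only on $m$.
\end{theorem}

By Eq.~(\ref{eq:position}), the curve encloses the origin and passes it at distance $D[1+O(\delta)]$. Since $\phi/D^2<4\varepsilon$, it encloses every point at which the nonlinear phase $\phi/(1+|z|^2)$ exceeds $5\varepsilon$. No orbit starting in that region can cross it, however large $\phi$ is.

For $\phi\ll\varepsilon^{1/3}$, Eq.~(\ref{eq:D}) gives $D\simeq(4\varepsilon)^{-1/3}$, in agreement with Eq.~(\ref{eq:cubic}). For any fixed $\phi$ and $\theta\to0^-$, it gives instead
\begin{equation}
D\sim\frac12\sqrt{\frac{\phi}{|\theta|}},\qquad
\alpha\simeq\theta-\phi\theta^2\left(1-2\sqrt{\phi|\theta|}\right).
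\end{equation}
The term $\phi/2D$ in Eq.~(\ref{eq:frequency}) is of second order in $\phi$ and is responsible for this change. First-order theory therefore misses the distance of the barrier by an unbounded factor in this limit.

\subsection{Proof of the theorem}

Fix a reference value $\varepsilon_0$ and write $\varepsilon=\mu\varepsilon_0$. In this proof and in Appendix~\ref{ap:normal}, $\sigma$ and $\delta$ are evaluated at $\varepsilon_0$. Set $d=D(\varepsilon_0)$, $h=1/d$ and $\nu=\phi/d$. Equation~(\ref{eq:D}) becomes
\begin{equation}\label{eq:scales}
4\sigma=h^2+\nu,\qquad\varepsilon_0=\sigma h .
\end{equation}
In particular $\sigma\ge h^2/4$ and $\varepsilon_0\ge h^3/4$, for every $\phi$. We apply complex conjugation, which reverses the sign of all rotation angles. Appendix~\ref{ap:normal} proves the following normal form.

\begin{lemma}\label{lem:normal}
Fix $n$ and let $\sigma$ be sufficiently small. There are real-analytic coordinates $(x,J)$, area preserving up to a constant factor, in which the conjugated map is
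\[
(x,J)\mapsto\big(x+\omega_0(J,\mu),\,J\big)+O(\nu h^n)
\]
on the complex domain $|J-1|,|\mu-1|<1/20$, $|\Im x|<\sigma/20$. Here
\begin{align}
\omega_0&=\varepsilon+\phi\varepsilon^2\,[1-g(J)+O(\sigma\delta)],\label{eq:omega0}\\
g(J)&=\frac{h^2}{4J^2}+2\mu\sigma J+\frac\nu{2J}.\nonumber
\end{align}
At real points, $|z-c|=|c|+d\,[J+O(\delta)]$. All constants, and the required smallness of $\sigma$, depend only on $n$.
\end{lemma}

Let $Q$ be the rectangle $|J-1|\le1/40$, $|\mu-1|\le1/100$. By Eq.~(\ref{eq:scales}), $g''$ lies between $\sigma/C$ and $C\sigma$ on $Q$. The equation $g'=0$ reads $4\mu\sigma J^3=h^2+\nu J$, so the minimum of $g$ is at $J=D(\varepsilon)/d$. This is within $1/100$ of $1$, because Eq.~(\ref{eq:D}) gives $|d\log D/d\log\varepsilon|\le1/2$.

For $n\ge9$, the mean of the remainder can be included in the error term of Eq.~(\ref{eq:omega0}). Call the resulting frequency $\omega$. Since $\phi\varepsilon_0=\nu\sigma$, Cauchy estimates give on $Q$
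\[
\partial_\mu\omega=\varepsilon_0[1+O(\nu\sigma)],\qquad
-\partial_J^2\omega\ge\frac{\varepsilon_0\nu\sigma^2}C\ge\frac{\nu h^7}{64C}.
\]
They also show that $\omega$ has its maximum at $J=D(\varepsilon)/d+O(\delta)$.

Take $s=h^{3m+4}$ and $\eta=O(\nu h^n)$, with $n$ large in terms of $m$ and $a$. Then $\eta\le s^{2a}$ and $s^{-a-2}\eta^2=O(\nu h^{9})$. All hypotheses of Proposition~\ref{prop} hold, including the one for nondegeneracy. We obtain a shearless curve with $J_*=D(\varepsilon)/d+O(\delta)$. Equations~(\ref{eq:position}) and (\ref{eq:frequency}) follow on undoing the conjugation.

The excluded values of $\varepsilon=\mu\varepsilon_0$ have measure $O(\varepsilon_0s)=O(\varepsilon_0^{m+2})$. Covering $(0,\varepsilon_1)$ by a geometric sequence of such intervals and summing proves Theorem~\ref{thm:main}. \qed

\section{Two further families of barriers}

\begin{theorem}\label{thm:further}
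(a) There is $\xi_1>12/25$ such that, for every $\xi\in(1/5,\xi_1)$ and every $m$, the map with $\theta=\pi+\xi\phi$ has a shearless curve surrounding $c$ for all $\phi\in(0,\phi_1)$ outside a set of measure $O(\phi_1^m)$, as $\phi_1\to0$.

(b) For every $\kappa\in(0,1/4]$ and every $m$, the map with $\theta=-\kappa/\phi$ has a shearless curve surrounding the origin for all $\phi>\phi_1$ outside a set of measure $O(\phi_1^{-m})$, as $\phi_1\to\infty$.
\end{theorem}

Both parts rest on one observation. Let a map be a product of time-$h$ flows whose Hamiltonians are analytic in the point and in $h$. Suppose that their sum at $h=0$ has a compact annulus of closed orbits on which the absolute value $w(J)$ of the frequency is larger somewhere inside than at both ends. We call such an annulus \emph{admissible}.

Apply Eq.~(\ref{eq:BCH}) and pass to action--angle variables of $H$, which depend analytically on $h$. With $h=\mu h_0$ and $\mu\in[1,2]$, the map takes the form (\ref{eq:family}), with $\omega=\pm h[w(J)+O(h)]$ and $\eta=O(h_0^{n+2})$. Both $|\partial_\mu\omega|$ and the gap in (iii) are of order $h_0$. Proposition~\ref{prop} applies with $s=h_0^{m}$, for any $m\ge2$, if $n$ is large. Hence a shearless curve exists for all $h\in[h_0,2h_0]$ outside a set of measure $O(h_0^m)$. After summing over dyadic intervals, it only remains to find admissible annuli.

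\subsection{Case $\theta=\pi+\xi\phi$}

Write $X+iY=re^{i\psi}$, and note that $|c|=1/2+O(\phi^2)$. By Eq.~(\ref{eq:split}), $F^2$ is a product of four time-$\phi$ flows. Two are generated by $\xi I$, and the others by $-L(X,Y)/2$ and $-L(-X,-Y)/2$. At $\phi=0$ their sum is $-\mathcal H$, where
\begin{equation}
\mathcal H=\tfrac12\log\left[\left(\tfrac54+r^2\right)^2-X^2\right]-\xi r^2 .
\end{equation}
Up to a constant and terms of order six,
\begin{equation}
\mathcal H=AX^2+BY^2+\frac{56X^4-80X^2Y^2-200Y^4}{625},
\end{equation}
with $A=12/25-\xi$ and $B=4/5-\xi$.

Let $\xi<12/25$ and $t=B/A$. Substitute $X=\sqrt{2J}\,t^{1/4}\cos x$ and $Y=\sqrt{2J}\,t^{-1/4}\sin x$, and average the quartic terms. The frequency is
\begin{equation}
w(J)=2\sqrt{AB}+\frac{8(7t-15)(3t+5)}{625\,t}\,J+O(J^2).
\end{equation}
It increases near $J=0$ when $t>15/7$, that is, when $\xi>1/5$. For $\xi=12/25$ the origin is still a strict minimum, with leading part $BY^2+56X^4/625$, and $w\to0$ as $J\to0$.

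Now follow the closed orbits outward. On them $\mathcal H>\mathcal H(0)$, whereas $\mathcal H\to-\infty$ at infinity, so they fill a bounded region. Its boundary contains an equilibrium. Otherwise it would be a regular closed orbit, and the family could be continued. Hence $w\to0$ at this boundary, and an admissible annulus exists for $1/5<\xi\le12/25$. Admissibility is an open condition, so it persists up to some $\xi_1>12/25$.

This gives a shearless curve $\Gamma$ of $F^2$. A standard argument, used for instance in Ref.~\cite{Meander2026}, transfers it to $F$. The curves $\Gamma$ and $F(\Gamma)$ both surround $c$ and enclose equal areas, so they intersect. Both are minimal sets of $F^2$, so they coincide. On $\Gamma$, the map $F$ commutes with an irrational rotation and is therefore a rotation. Its angle is Diophantine, because twice that angle is. Finally, $DF^n$ is bounded on $\Gamma$ because $DF^{2n}$ is. This proves part (a).

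Thus shearless curves exist for arbitrarily small $\phi$ with $\cos\theta$ close to $-1$. Theorem~\ref{thm:weak}(b) cannot hold uniformly in $\theta_0$.

The line $\xi=12/25$ is, to leading order, where the fixed point regains stability as $\phi$ grows. For $\theta=3.5$ it gives $\phi\approx0.75$. Reference~\cite{Baroni2025} places this period-doubling bifurcation between $\phi=0.65$ and $0.78$ and detects a shearless curve after it. Since $\xi_1>12/25$, near $\theta=\pi$ such curves already exist while the fixed point is hyperbolic. This agrees with the result of Dullin and Ivanov \cite{Dullin2005} that the twist does not vanish close to a generic period-doubling bifurcation.

\subsection{Case $\theta=-\kappa/\phi$}

Put $h=1/\phi$ and $\zeta=\bar z/\phi$. The map becomes
\[
\zeta\mapsto h+\zeta\exp\left[ih\left(\kappa+\frac1{h^2+|\zeta|^2}\right)\right].
\]
This is the product of the time-$h$ flows of $-\Im\zeta$ and $[\kappa|\zeta|^2+\log(h^2+|\zeta|^2)]/2$. At $h=0$ their sum is
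\begin{equation}
\mathcal H=\frac\kappa2\left|\zeta-\frac i\kappa\right|^2+\log|\zeta|+\text{const}.
\end{equation}
The critical points are $\zeta=iy$ with $\kappa y^2-y+1=0$, and they exist for $\kappa\le1/4$. None is a local maximum, since $\nabla^2\mathcal H=2\kappa>0$. Also $\mathcal H\to-\infty$ at $0$ and $\mathcal H\to+\infty$ at infinity. Therefore each level above the largest critical value is a single closed orbit around $0$. As the level decreases to that value, the orbits approach a critical point and $w\to0$.

In polar coordinates about $i/\kappa$, with radius $r>1/\kappa$, the angular velocity is $\kappa+r^{-1}\partial_r\log|\zeta|$. This exceeds $\kappa$ and tends to $\kappa$ as $r\to\infty$. So $w>\kappa$ on large orbits, and $w\to\kappa$ at infinity. An admissible annulus follows, which proves part (b). \qed

\section{Conclusions}

The conservative Ikeda map has shearless barriers at every nonzero value of the nonlinearity. For $\phi>0$ and small negative detuning they occur outside a set of detunings that is smaller than any power of $|\theta|$. Their position is governed by $4|\theta|D^3=1+\phi D$, uniformly in $\phi$. For weak nonlinearity, the condition $\cos\theta>0$ is correct in the sense of Theorem~\ref{thm:weak}, but it fails in a wedge at $\theta=\pi$.

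The constants $\kappa_m$ are not computed here. The theorems do not decide what happens at the excluded parameter values, and they do not locate the breakup thresholds found numerically in Ref.~\cite{Baroni2025}. Reaching those thresholds will probably require computer-assisted estimates.

\appendix

\section{Proof of the persistence criterion}\label{ap:kam}

\subsection{The counterterm}

Write $M=M_\mu$, $e_1=(1,0)$ and $f_+(x)=f(x+\alpha)$. For each $\alpha\in\mathcal D_s$ and $(J,\mu)\in Q_{s/2}$ we solve
\begin{equation}\label{eq:error}
\mathcal E:=M(K)+\lambda e_1-K_+=0
\end{equation}
for a number $\lambda$ and a curve $K=(K_1,K_2)$ that differs from $K^0=(x,J)$ by a periodic function. We start from $K^0$ and $\lambda^0=\alpha-\omega$, for which $\mathcal E=(u,v)$.

The functions below are holomorphic in $(J,\mu)\in Q_{s/2}$ and in a strip $|\Im x|<t$, with $s/4\le t\le s/2$. Let $\|\cdot\|$ be the supremum plus the Lipschitz constant in $\alpha\in\mathcal D_s$. This norm is submultiplicative. In this appendix $C$ is absolute, and numerical factors are absorbed in powers of $1/s\ge2$.

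If $t$ is reduced by $l$, three operations have norm at most $(sl)^{-C}$: differentiation in $x$, the shift $f\mapsto f_+$, and the solution of $g_+-g=f$ with $\av f=\av g=0$. For the last one, the Fourier multiplier $1/(e^{ik\alpha}-1)$ is bounded by $k^2/s^2$ and has Lipschitz constant at most $|k|^5/s^4$. Also, derivatives of $M$ up to order three are bounded by $s^{-C}$ on the domain with $s$ replaced by $3s/4$.

Assume inductively that $K-K^0$ and its $x$-derivative have norm at most $s^{C_1}$, with $C_1$ a large absolute constant. Define
\[
\mathcal P=\begin{pmatrix}K_1'&0\\K_2'&1/K_1'\end{pmatrix},\qquad
\mathcal A=\mathcal P_+^{-1}DM(K)\,\mathcal P .
\]
Differentiating Eq.~(\ref{eq:error}) shows that the first column of $\mathcal A$ is $e_1+\mathcal P_+^{-1}\mathcal E'$. Since $\det\mathcal A=1$, the matrix $\mathcal A$ differs from
\[
\mathcal A_0=\begin{pmatrix}1&T\\0&1\end{pmatrix},\qquad T=\mathcal A_{12},
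\]
by terms of order $\mathcal E'$.

Put $f=\mathcal P_+^{-1}\mathcal E$ and $b=\mathcal P_+^{-1}e_1=(1/K_1',-K_2')_+$. Then $\av{b_2}=0$. The curves $K_++\mathcal E=M(K)+\lambda e_1$ and $K_+$ have the same value of $\oint J\,dx$. Expanding this equality and integrating by parts gives
\begin{equation}\label{eq:exact}
\av{f_2}=-\av{\mathcal E_2\,\mathcal E_1'}.
\end{equation}
This extends from real to complex $(J,\mu)$ by analyticity.

We correct $K$ by $\mathcal PW$ and $\lambda$ by $\Delta$, where $\av W=0$ and
\begin{align}
W_{2+}-W_2&=f_2-\av{f_2}+\Delta\,b_2,\label{eq:W2}\\
W_{1+}-W_1&=f_1+TW_2+\Delta\,b_1 .\label{eq:W1}
\end{align}
Equation~(\ref{eq:W2}) is solvable for every $\Delta$. We choose $\Delta$ so that the right side of Eq.~(\ref{eq:W1}) has mean zero. The coefficient of $\Delta$ in that condition is $\av{b_1}+\av{Tg}$, where $g_+-g=b_2$ and $\av g=0$. Evaluating the means on the real axis shows that it differs from $1$ by at most $s^{C_1-C}\le1/2$ in norm. Thus $W$ and $\Delta$ have norm at most $(sl)^{-C}\|\mathcal E\|$.

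The new error is
\[
\mathcal P_+\big[(\mathcal A-\mathcal A_0)W+(0,\av{f_2})\big]+\mathcal R,
\]
where $\mathcal R$ is the second-order Taylor remainder of $M$ at $K$ with increment $\mathcal PW$. By Eq.~(\ref{eq:exact}) and the bounds above, it has norm at most $(sl)^{-C}\|\mathcal E\|^2$.

Use $l=2^{-n-3}s$ at step $n=0,1,\dots$. The errors then satisfy
\[
\|\mathcal E^{n+1}\|\le(2^n/s)^C\|\mathcal E^n\|^2 .
\]
So $y_n=(2^{n+1}/s)^C\|\mathcal E^n\|$ obeys $y_{n+1}\le y_n^2$. If $a$ is large and $\eta\le s^{2a}$, the induction hypothesis is preserved and the iteration converges on $|\Im x|<s/4$.

At the first step $\mathcal P$ is the identity, $b=e_1$ and $T=\partial_J\omega+\partial_Ju$. Because $\av u=\av{W_2}=0$, the first correction is $\Delta=-\av{W_2\,\partial_Ju}$, which is already quadratic in $\eta$. Writing the limit as $\lambda=\alpha-\hat\omega(J,\mu,\alpha)$, we obtain, for $a$ large,
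\begin{gather}
M(K)=K_++(\hat\omega-\alpha)e_1,\label{eq:counter}\\
\|K-K^0\|\le s^{-a}\eta,\qquad\|\hat\omega-\omega\|\le s^{-a}\eta^2 .\label{eq:bounds}
\end{gather}
All these functions are real for real arguments. By Cauchy's estimate, the Jacobian matrix $DK$ of $(x,J)\mapsto K$ is close to the identity at real points of $Q$.

\subsection{Selection of the shearless curve}

Extend $\hat\omega$ to all real $\alpha$ by linear interpolation across the gaps of $\mathcal D_s$. This preserves its bound in Eq.~(\ref{eq:bounds}). Let
\[
m(\mu,\alpha)=\max_{J_-\le J\le J_+}\hat\omega(J,\mu,\alpha).
\]
This function has Lipschitz constant at most $1/2$ in $\alpha$. So $\alpha=m(\mu,\alpha)$ has a unique solution $\alpha(\mu)$, which is continuous and lies within $s^{-a}\eta^2$ of $\max_J\omega$.

By (ii) and Cauchy's estimate, $\partial_\mu\hat\omega$ has a fixed sign and modulus at least $s/2$. Hence $m$ changes with $\mu$ at a rate of at least $s/2$, and
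\[
|\alpha(\mu)-\alpha(\mu')|\ge\tfrac s3|\mu-\mu'|.
\]
We have $|\alpha(\mu)|\le11$, and the complement of $\mathcal D_s$ in $[-11,11]$ has measure at most $C s^2\sum k^{-2}$. Therefore $\alpha(\mu)\in\mathcal D_s$ outside a set of $\mu$ of measure $Cs$.

For such $\mu$, put $\alpha=\alpha(\mu)$. By (iii), the maximum is attained at an interior point $J_*$. There $\hat\omega=\alpha$ and $\partial_J\hat\omega=0$. Equation~(\ref{eq:counter}) and its $J$-derivative become
\[
M(K)=K_+,\qquad DM(K)\,\partial_JK=(\partial_JK)_+ .
\]
The curve is invariant and carries an invariant transverse field. The determinant of $DK=(K',\partial_JK)$ is invariant under the rotation and hence constant on the curve. The curve is therefore shearless. Its location and the bound on $\partial_J\omega$ follow from Eq.~(\ref{eq:bounds}).

Finally, if $|\partial_J^2\omega|>8s^{-a-2}\eta^2$ at $J_*$, then $\partial_J^2\hat\omega\ne0$ there. Use $(x,j)\mapsto K(x;J_*+j)$ as coordinates. By Eq.~(\ref{eq:counter}), the map becomes
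\[
(x+\alpha,\,j)+\frac{j^2\,\partial_J^2\hat\omega}{2\det DK}\,(\partial_JK_2,\,-K_2')_++O(j^3).
\]
The second component of the $j^2$ term has mean zero, and the first has nonzero mean. Since $\alpha\in\mathcal D_s$, a change of variables of order $j^2$ removes the oscillating parts and gives Eq.~(\ref{eq:nondeg}). The case of a minimum is identical. \qed

\section{The normal form at small detuning}\label{ap:normal}

We prove Lemma~\ref{lem:normal}. Constants depend only on $n$. We write $\ell=\log(1/\sigma)$ and use throughout that $h^2,\nu\le4\sigma$.

\subsection{Scaling}

After conjugation, the map is $\Phi^1_{\varepsilon I}\circ\Phi^1_{\phi L/2}$, with $\sqrt\rho=1/[2\sin(\varepsilon/2)]$. Define
\[
\hat\sigma=\frac d{\sqrt\rho},\qquad\hat\nu=\frac\nu{\varepsilon\sqrt\rho},\qquad r^2=\rho\,(1+2\hat\sigma p).
\]
Up to factors $1+O(\varepsilon_0^2)$, we have $\hat\sigma=\mu\sigma$, $\hat\nu=\nu$ and $\hat\nu\hat\sigma=\phi\varepsilon$. Since $dI/dp=d\sqrt\rho$, the map in the variables $(\psi,p)$ is
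\begin{equation}
\Phi^\varepsilon_p\circ\Phi^\varepsilon_b,\qquad b=\frac{\hat\nu}2\log\frac{1+|z|^2}\rho .
\end{equation}

We begin on the complex domain $|p-1|,|\mu-1|<1/10$, $|\Im\psi|<\sigma/10$. We shrink it a finite number of times by fixed fractions, and end with the domain of the lemma. With $R=\sqrt{1+2\hat\sigma p}$,
\[
\frac{1+|z|^2}\rho=h^2\hat\sigma^2+(R-1)^2+4R\sin^2\frac\psi2 .
\]
Put $S=\sin^2(\Re\psi/2)$. We have $(R-1)^2=\sigma^2\mu^2p^2[1+O(\sigma)]$ and $\Re(\mu^2p^2)>1/2$. Also $\Re[4\sin^2(\psi/2)]\ge4S-\sigma^2/50$. The real part of the displayed expression is therefore at least $(\sigma^2+S)/C$. Its $p$-derivative is $2\hat\sigma(1-R^{-1}\cos\psi)=O(\sigma^2+\sigma S)$. Hence $b$ is holomorphic, and
\[
|b|\le C\nu\ell,\qquad|\partial_pb|\le C\nu\left(\frac{\sigma^2}{\sigma^2+S}+\sigma\right).
\]

The second bound is concentrated where $S\lesssim\sigma^2$, so its angular mean is only $O(\nu\sigma)$. To keep this gain we use the submultiplicative norm
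\begin{equation}
\|G\|=\sup|G|+\sigma^{-1}\sup\av{|\partial_pG|},
\end{equation}
where the mean is over $\Re\psi$. Thus $\|b\|=O(\nu\ell)$.

\subsection{The interpolating flow}

Cauchy estimates hold for both parts of the norm. They cost a constant for each $\partial_p$ and $C/\sigma$ for each $\partial_\psi$. Every term in $\partial_p\{G,\tilde G\}$ contains $\partial_pG$, $\partial_p\tilde G$, or a derivative of one of them. Since $|\varepsilon|/\sigma=O(h)$, on a smaller domain we have
\begin{equation}\label{eq:brackets}
\begin{aligned}
\|\varepsilon\{p,G\}\|&\le Ch\|G\|,\\
\|\varepsilon\{G,\tilde G\}\|&\le Ch\|G\|\,\|\tilde G\|.
\end{aligned}
\end{equation}

In the variables $(\psi/\sigma,p)$ the domain has fixed width and both flows run for time $\mu h$. Equation~(\ref{eq:BCH}) gives a Hamiltonian $H=p+V$ whose flow $\Phi^\varepsilon_H$ differs from the map by $O(h^{n+2})$. This remains true if $b$ is multiplied by a complex number of modulus at most $1/(\nu\ell)$, and the difference vanishes when that number is zero. By the Schwarz lemma, the difference is in fact
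\begin{equation}\label{eq:remainder}
O(\nu\ell h^{n+2})=O(\nu h^n).
\end{equation}

Write $V=b+V_1+V_2$. Here $V_1$ collects the brackets linear in $b$. These are $\psi$-derivatives, so $\av{V_1}=0$. Every nonzero term of $V_2$ contains $b$ at least twice and has at least two brackets. By Eq.~(\ref{eq:brackets}),
\begin{equation}\label{eq:V}
\|V_1\|=O(h\nu\ell),\qquad\|V_2\|=O(h^2\nu^2\ell^2).
\end{equation}

\subsection{Action--angle variables}

Lagrange inversion solves $p+V(p,\psi)=E$ in the form
\[
p=P(E,\psi)=E+\sum_{k\ge1}\frac{(-1)^k}{k!}\,\partial_E^{k-1}V^k(E,\psi).
\]
The series converges because $\|V\|=O(\nu\ell)$ is small. Cauchy's estimate gives
\begin{equation}\label{eq:Vk}
\av{|\partial_E^kV^k|}\le(k-1)!\,C^k\sigma\|V\|^k .
\end{equation}
The action--angle variables of $H$ are
\[
J(E)=\av P,\qquad x=\frac1{J'(E)}\int_0^\psi\partial_EP\,d\psi' .
\]
We have $\sup|\partial_EP-1|=O(\nu\ell)$ and, by Eq.~(\ref{eq:Vk}), $\av{|\partial_EP-1|}=O(\sigma\nu\ell)$. Integrating first vertically and then horizontally gives $x-\psi=O(\sigma\nu\ell)$. Also $J-p$ and $J-E$ are $O(\nu\ell)$.

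The change from $(\psi/\sigma,p)$ to $(x/\sigma,J)$ is thus close to the identity. On a smaller domain it is invertible with bounded derivatives, so Eq.~(\ref{eq:remainder}) remains valid. The formula for $|z-c|=\sqrt\rho\,R$ in the lemma follows as well.

The flow $\Phi_H^\varepsilon$ advances $x$ by $\omega_0=\varepsilon/J'(E)$. By Eqs.~(\ref{eq:V}) and (\ref{eq:Vk}), with primes denoting $E$-derivatives,
\begin{align}
J'(E)&=1-\av b'+\tfrac12\av{b^2}''+O(\sigma h\nu^2\ell^2+\sigma\nu^3\ell^3)\nonumber\\
&=1-\av b'+\tfrac12\av{b^2}''+O(\nu\sigma^2\delta).\label{eq:Jprime}
\end{align}

\subsection{The two averages}

We evaluate these means at $p=E$ with Eqs.~(\ref{eq:q})--(\ref{eq:Omega}), continued analytically. Let $y=q/\rho$. Since $1/\rho=h^2\hat\sigma^2$, Eq.~(\ref{eq:q}) reads
\[
y-\frac{h^2\hat\sigma^2}y=2\hat\sigma E+h^2\hat\sigma^2 .
\]
Therefore
\begin{gather*}
y=2\hat\sigma E+O(\sigma^2),\qquad\frac\rho{q^2}=\frac{h^2}{4E^2}+O(\sigma^2),\\
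1/q=O(\sigma^2),\qquad1-\Lambda=2\hat\sigma E+O(\sigma^2).
\end{gather*}
Equation~(\ref{eq:Omega}) gives
\begin{align}
\av b'&=\frac{\hat\nu\hat\sigma}{(1+\rho/q^2)(1+y)}\nonumber\\
&=\hat\nu\hat\sigma\left[1-\frac{h^2}{4E^2}-2\hat\sigma E+O(\sigma^2)\right].\label{eq:mean1}
\end{align}

Parseval's identity applied to Eq.~(\ref{eq:Fourier}) gives
\[
\av{b^2}=\frac{\hat\nu^2}4\left[\log^2(1+y)+2\Li_2(\Lambda)\right],
\]
where $\Li_2(\Lambda)=\sum_{k\ge1}\Lambda^k/k^2$. The first term in the brackets and its derivatives are $O(\sigma^2)$. For the second,
\[
\partial_E\Li_2(\Lambda)=-\frac{\Lambda'}\Lambda\log(1-\Lambda)=2\hat\sigma\log(2\hat\sigma E)+O(\sigma^2\ell).
\]
One more derivative, with Cauchy's estimate for the error, yields
\begin{equation}\label{eq:mean2}
\tfrac12\av{b^2}''=\frac{\hat\nu^2\hat\sigma}{2E}+O(\nu^2\sigma^2\ell).
\end{equation}

Inserting Eqs.~(\ref{eq:mean1}) and (\ref{eq:mean2}) into Eq.~(\ref{eq:Jprime}), we find
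\[
J'(E)=1-\phi\varepsilon\,[1-g(E)+O(\sigma\delta)].
\]
Since $\phi\varepsilon=O(\sigma^2)$ and $g(E)-g(J)=O(\sigma\nu\ell)=O(\sigma\delta)$, the relation $\omega_0=\varepsilon/J'(E)$ is Eq.~(\ref{eq:omega0}). \qed

\end{document}
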